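# Steinberg decomposition for higher enveloping algebras from a matrix quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Westaway proved that the simple modules of the higher reduced enveloping algebra $U^{[r]}_\chi(G)$ are exactly the products $P\otimes N$, with $P$ simple over $\mathrm{Dist}(G_r)$ and $N$ simple over $U_\chi(\mathfrak g)$. We give a short proof that starts from the defining relations. The graph of Frobenius gives a map from $U^{[r]}(G)$ onto the matrix algebra $\mathrm{End}(P)\otimes U(\mathfrak g)$, and its kernel can be read off from leading terms. The proof uses no Clifford theory and no Hopf structure on $U^{[r]}(G)$.

## 1. Introduction

### Setting

Let $k$ be an algebraically closed field of characteristic $p>0$. Fix $r\ge0$ and put $q=p^r$. Let $G$ be a connected reductive group over $k$ with its split $\mathbb F_p$-form. Let $F:G\to G$ be the $r$-th power of the Frobenius endomorphism, and let $G_r=\ker F$.

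Write $I$ for the augmentation ideal of $k[G]$, and put
$$A_m=(k[G]/I^{m+1})^*,\qquad A=\mathrm{Dist}(G)=\bigcup_m A_m,\qquad D=\mathrm{Dist}(G_r)\subset A.$$
Let $A_m^+=\{\delta\in A_m:\delta(1)=0\}$. Then $\mathfrak g=\mathrm{Lie}(G)=A_1^+$, and $x^{[p]}$ is the $p$-th power of $x\in\mathfrak g$ in $A$. For $\delta\in A_q^+$ put $\bar\delta=\delta\circ F^*\in\mathfrak g$.

The *higher universal enveloping algebra* $U=U^{[r]}(G)$ was introduced by Kaneda and Ye [KY]. We use Westaway's presentation [W1, W2]. The generators are symbols $\langle\delta\rangle$, linear in $\delta\in A_{pq-1}$, with $\langle1\rangle=1$. For $\delta\in A_i$ and $\mu\in A_j$ with $i,j<pq$, the relations are
$$\langle\delta\rangle\langle\mu\rangle=\langle\delta\mu\rangle\quad\text{if } i+j<pq,\tag{R1}$$
$$[\langle\delta\rangle,\langle\mu\rangle]=\langle[\delta,\mu]\rangle\quad\text{if } i+j\le pq.\tag{R2}$$
For $\chi\in\mathfrak g^*$, the algebra $U_\chi=U^{[r]}_\chi(G)$ is the quotient of $U$ by the ideal generated by
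$$\langle\delta\rangle^p-\langle\delta^p\rangle-\chi(\bar\delta)^p\qquad(\delta\in A_q^+).$$
As usual, $U_\chi(\mathfrak g)=U(\mathfrak g)/(x^p-x^{[p]}-\chi(x)^p:x\in\mathfrak g)$. Lemma 3 below shows that $D$ is a subalgebra of $U$.

We make the same assumption as [W2, §4.1]. For a maximal torus $T$, every class in $X(T)/qX(T)$ contains a weight $\lambda$ with $0\le\langle\lambda,\alpha^\vee\rangle<q$ for all simple roots $\alpha$. This holds, for example, if $G$ is semisimple and simply connected.

By Curtis's theorem [J, II.3.10 and II.3.15], the simple $G$-modules $L(\lambda)$, with one such $\lambda$ from each class, restrict to a complete set of simple $D$-modules. So **every simple $D$-module $P$ extends to an $A$-module**. The earlier proofs also start from this fact, and it is our only use of the assumption. We fix these extensions and write $a_P$ for the action of $a\in A$ on $P$.

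### The theorem

Write $\mathrm{Irr}$ for the set of isomorphism classes of simple modules. The following is the main result of [W2] (Theorem 4.2 and Corollaries 4.3 and 4.7). For $\chi=0$ it is Steinberg's decomposition [St] for $G_{r+1}$.

**Theorem 1 (Westaway).** *For a simple $D$-module $P$ and a $U(\mathfrak g)$-module $N$, the space $P\otimes N$ is a $U$-module with*
$$\langle\delta\rangle(v\otimes w)=\delta v\otimes w+v\otimes\bar\delta w\qquad(\delta\in A_q^+).$$

*(a) The map $(P,N)\mapsto P\otimes N$ is a bijection $\mathrm{Irr}\,D\times\mathrm{Irr}\,U(\mathfrak g)\to\mathrm{Irr}\,U$. Its inverse sends $M$ to $(P,\mathrm{Hom}_D(P,M))$, where $P$ is the unique simple $D$-submodule of $M$ up to isomorphism. For fixed $P$, the functors $P\otimes-$ and $\mathrm{Hom}_D(P,-)$ are inverse equivalences between the category of simple $U(\mathfrak g)$-modules and the category of simple $U$-modules that are sums of copies of $P$ over $D$.*

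*(b) For every $\chi\in\mathfrak g^*$, this bijection restricts to a bijection*
$$\mathrm{Irr}\,D\times\mathrm{Irr}\,U_\chi(\mathfrak g)\to\mathrm{Irr}\,U_\chi.$$

*(c) The algebra $E=\mathrm{End}_U(U\otimes_DP)^{\mathrm{op}}$ is isomorphic to $U(\mathfrak g)$, compatibly with their actions on $\mathrm{Hom}_D(P,M)$, and $P\otimes N\cong(U\otimes_DP)\otimes_EN$. If $N$ is a $U_\chi(\mathfrak g)$-module, then also $P\otimes N\cong(U_\chi\otimes_DP)\otimes_{U_\chi(\mathfrak g)}N$.*

### Earlier proofs

Westaway treats $D\subset U$ as a Hopf–Galois extension and identifies $E$ by Schneider's Clifford theory [Sch]. He obtains (b) by following $p$-central elements through Schneider's isomorphism, using their coproducts in a Chevalley basis.

The shortest earlier argument I know is that of Boixeda Alvarez [BA, Theorem 1], who classifies the simple $U$-modules in the semisimple case. One makes $\mathrm{Hom}_D(P,M)$ into a $U$-module, notes that the action factors through $U(\mathfrak g)$, and shows that the evaluation map to $M$ is an isomorphism. This is the "first method" of [W2, §4.1]. It goes back to Cline, Parshall and Scott [CPS], and a general form is [K, Lemma 1.1], following Farnsteiner.

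That argument is brief, but it takes three facts as given:

- $U$ is a Hopf algebra;
- $D$ is a normal Hopf subalgebra of $U$;
- $U/UD^+\cong U(\mathfrak g)$, where $D^+$ is the augmentation ideal of $D$.

These belong to the structure theory of $U$ developed in [W1, §§3, 4, 7] and [W2, §3]. Matching the $p$-characters, as in (b), is a further step.

### What is new

We use none of those three facts. Instead we prove the following statement directly from (R1) and (R2).

**Theorem 2.** *For each simple $D$-module $P$ there is a surjective algebra homomorphism*
$$\theta_P:U\longrightarrow\mathrm{End}_k(P)\otimes U(\mathfrak g)$$
*with kernel $U\cdot\mathrm{Ann}_D(P)$. For $d\in D$ and $\delta\in A_q^+$ it satisfies*
$$\theta_P(d)=d_P\otimes1,\qquad\theta_P\langle\delta\rangle=\delta_P\otimes1+1\otimes\bar\delta,$$
$$\theta_P\big(\langle\delta\rangle^p-\langle\delta^p\rangle\big)=1\otimes\big(\bar\delta^{\,p}-\bar\delta^{[p]}\big).\tag{1}$$

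All three parts of Theorem 1 then follow from the description of modules over a matrix algebra.

Theorem 2 needs only a spanning set for $U$ (Lemma 3) and one homomorphism out of $U$ (Lemma 4). It does not need a PBW basis of $U$, or the centrality of $\langle\delta\rangle^p-\langle\delta^p\rangle$. Both come out as by-products in §5.

Besides Curtis's theorem, we use the basic properties of distributions recalled in §2, Burnside's theorem, and the ordinary PBW theorem for $\mathfrak g$. We use no result of [W1], [W2] or [BA], and we do not use Steinberg's theorem. There is no restriction on $p$.

## 2. Distributions in coordinates

The facts in this section are standard; see [J, I.7 and I.9].

Choose $t_1,\dots,t_n\in I$, defined over $\mathbb F_p$, that give a basis of $I/I^2$. Then $F^*t_i=t_i^q$. Since $G$ is smooth, the monomials $t^a$ with $a\in\mathbb N^n$ and $|a|\le m$ form a basis of $k[G]/I^{m+1}$. Let $(\partial_a)$ be the dual basis of $A$. Then $A_m$ is spanned by the $\partial_a$ with $|a|\le m$, and $D$ is spanned by the $q^n$ elements $\partial_a$ with all $a_i<q$.

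Let $\epsilon_i$ be the $i$-th unit vector, and put
$$e_{ij}=\partial_{p^j\epsilon_i}\quad(j\ge0),\qquad x_i=e_{i0}.$$
The $x_i$ form a basis of $\mathfrak g$. The map $A_q^+\to\mathfrak g$, $\delta\mapsto\bar\delta$, sends $e_{ir}$ to $x_i$ and kills the other $\partial_a$ in $A_q^+$. In particular it is onto.

The comultiplication of $k[G]$ sends $t_i$ to $t_i\otimes1+1\otimes t_i$ modulo $I\otimes I$. Hence
$$\partial_a\partial_b\equiv\prod_i\binom{a_i+b_i}{a_i}\,\partial_{a+b}\pmod{A_{|a|+|b|-1}}.$$
So $\mathrm{gr}\,A$ is a divided power algebra. By Lucas's theorem on binomial coefficients,
$$\mathrm{gr}\,A=k[e_{ij}]/(e_{ij}^p),\qquad\deg e_{ij}=p^j.\tag{2}$$
In particular,
$$[A_i,A_j]\subset A_{i+j-1},\qquad\delta^p\in A_{pm-1}\quad(\delta\in A_m,\ m\ge1).\tag{3}$$
Thus the relations defining $U$ and $U_\chi$ make sense.

Call $e_{ij}$ a *letter* of *weight* $p^j$, and call it *low* if $j<r$. The weight of a word is the sum of the weights of its letters. Order the letters by decreasing $j$, and then by increasing $i$. A *reduced monomial* is an ordered product of letters with all exponents less than $p$.

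By (2), the reduced monomials of weight at most $m$ form a basis of $A_m$. The $q^n$ reduced monomials in the low letters lie in the subalgebra $D$, so they form a basis of $D$.

## 3. Two lemmas

Put $y_i=\langle e_{ir}\rangle$. For $b\in\mathbb N^n$ write $y^b=y_1^{b_1}\cdots y_n^{b_n}\in U$ and $x^b=x_1^{b_1}\cdots x_n^{b_n}\in U(\mathfrak g)$. The first lemma is the usual straightening argument; compare [W2, Lemma 3.1].

**Lemma 3.** *There is a unique algebra embedding $D\hookrightarrow U$ sending each $d\in D\cap A_{pq-1}$ to $\langle d\rangle$. Moreover, $U=\sum_b y^bD$.*

*Proof.* We use the terms letter, weight and low also for the elements $\langle e_{ij}\rangle$ with $j\le r$. By (R1), the map $\langle\cdot\rangle$ takes a word of weight less than $pq$ in $A$ to the same word in $U$. Expanding in reduced monomials gives the following.

$(*)$ If $\delta\in A_m$ and $m<pq$, then $\langle\delta\rangle$ is a linear combination of words of weight at most $m$. If also $\delta\in D$, only low letters are needed.

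In particular, the letters generate $U$. Let $e,e'$ be letters of weight at most $q$. Since $2q\le pq$ and $q<pq$, the relations give
$$[\langle e\rangle,\langle e'\rangle]=\langle[e,e']\rangle,\qquad\text{and}\qquad\langle e\rangle^p=\langle e^p\rangle\ \text{ if $e$ is low}.$$
By (3) and $(*)$, each right side is a combination of words of smaller weight than the left side. If the left side has only low letters, so do these words.

So, modulo words of smaller weight, we may reorder any word, and we may discard it if a low letter occurs at least $p$ times. By induction on weight, $U$ is spanned by the products $y^bw$, where $w$ is a reduced monomial in the low letters. The same induction shows that the subalgebra $D'$ generated by the low letters is spanned by these $w$.

The homomorphism $U\to A$, $\langle\delta\rangle\mapsto\delta$, sends these $w$ to a basis of $D$. It therefore restricts to an isomorphism $D'\to D$. By $(*)$, its inverse is the required embedding. This embedding is unique because the low letters generate $D$. ∎

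**Lemma 4.** *There is an algebra homomorphism $\theta:U\to A\otimes U(\mathfrak g)$ such that, for $\delta\in A_q^+$ and $d\in D$,*
$$\theta\langle\delta\rangle=\delta\otimes1+1\otimes\bar\delta,\qquad\theta\langle\delta^p\rangle=\delta^p\otimes1+1\otimes\bar\delta^{[p]},\qquad\theta(d)=d\otimes1.$$

*Proof.* The group homomorphism $G\to G\times G$, $g\mapsto(g,F(g))$, induces an algebra homomorphism $\rho:A\to A\otimes A$. The function $t^b\otimes t^c$ pulls back to $t^{b+qc}$, so
$$\rho(\partial_a)=\sum_{b+qc=a}\partial_b\otimes\partial_c.\tag{4}$$
For $\delta\in A_q^+$ this gives $\rho(\delta)=\delta\otimes1+1\otimes\bar\delta$. The two summands commute, so $\rho(\delta^p)=\delta^p\otimes1+1\otimes\bar\delta^{[p]}$.

We now lift $\rho$ in degrees below $pq$. Filter $B=A\otimes U(\mathfrak g)$ by
$$B_m=\sum_{i+qj\le m}A_i\otimes U(\mathfrak g)_{\le j}.$$
Then $B_iB_j\subset B_{i+j}$. Also $[B_i,B_j]\subset B_{i+j-1}$, because $\mathrm{gr}\,A$ and $\mathrm{gr}\,U(\mathfrak g)$ are commutative.

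The natural map $U(\mathfrak g)\to A$ induces a homomorphism $\kappa:B\to A\otimes A$. For $j<p$ the map $U(\mathfrak g)_{\le j}\to A_j$ is bijective, since it takes the spanning set $\{x^b:|b|\le j\}$ to the basis of reduced monomials. Hence $\kappa$ is injective on $B_{pq-1}\subset A\otimes U(\mathfrak g)_{\le p-1}$. By (4), for each $\delta\in A_m$ with $m<pq$, there is a unique $\tilde\delta\in B_m$ with $\kappa(\tilde\delta)=\rho(\delta)$. The map $\delta\mapsto\tilde\delta$ is linear, and $\tilde1=1$.

Under the conditions of (R1) and (R2) respectively, the elements
$$\tilde\delta\tilde\mu-\widetilde{\delta\mu}\qquad\text{and}\qquad[\tilde\delta,\tilde\mu]-\widetilde{[\delta,\mu]}$$
lie in $B_{pq-1}$ and are killed by $\kappa$. So they vanish, and $\theta\langle\delta\rangle=\tilde\delta$ defines a homomorphism.

The first two formulas hold because their right sides lie in $B_{pq-1}$ and map under $\kappa$ to $\rho(\delta)$ and $\rho(\delta^p)$. The first formula gives the third on the low letters, and these generate $D$. ∎

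## 4. Proofs of the theorems

**Proof of Theorem 2.** Let $R=\mathrm{End}_k(P)$. Define $\theta_P$ by composing $\theta$ with the action $A\to R$ in the first factor. The three formulas follow from Lemma 4.

Since $\theta_P(y_i)\in1\otimes x_i+R\otimes1$, we have
$$\theta_P(y^b)\in1\otimes x^b+R\otimes U(\mathfrak g)_{\le|b|-1}.$$
By the PBW theorem for $\mathfrak g$, the $\theta_P(y^b)$ therefore form a basis of $R\otimes U(\mathfrak g)$ as a right $R$-module.

By Lemma 3, every $u\in U$ has the form $\sum_b y^bd_b$ with $d_b\in D$. The coordinates of $\theta_P(u)$ in this basis are then the $(d_b)_P$. The map $D\to R$ is onto by Burnside's theorem, so $\theta_P$ is onto. And $\theta_P(u)=0$ exactly when every $d_b$ lies in $\mathrm{Ann}_D(P)$. ∎

**Proof of Theorem 1.** Let $K_P=U\cdot\mathrm{Ann}_D(P)$. By Theorem 2, this is a two-sided ideal, and $U/K_P\cong R\otimes U(\mathfrak g)$ is a full matrix algebra over $U(\mathfrak g)$. So $N\mapsto P\otimes N$ is an equivalence from $U(\mathfrak g)$-modules to $U$-modules killed by $K_P$. Its inverse is $\mathrm{Hom}_R(P,-)=\mathrm{Hom}_D(P,-)$.

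(a) A simple $U$-module $M$ contains a simple $D$-submodule $P$, because $\dim D<\infty$. Then
$$K_PM=K_PUP=K_PP=0,$$
so the equivalence applies to $M$. Over $D$, any $P\otimes N$ is a sum of copies of $P$, so $M$ determines $P$. Since equivalences preserve simplicity, (a) follows.

(b) By (1), the element $\langle\delta\rangle^p-\langle\delta^p\rangle-\chi(\bar\delta)^p$ acts on $P\otimes N$ as $1\otimes(x^p-x^{[p]}-\chi(x)^p)$, where $x=\bar\delta$. Every $x\in\mathfrak g$ arises in this way. So $P\otimes N$ is a $U_\chi$-module if and only if $N$ is a $U_\chi(\mathfrak g)$-module.

(c) As left $U$-modules,
$$U\otimes_DP\cong(U/K_P)\otimes_RP\cong P\otimes U(\mathfrak g).\tag{5}$$
Under the equivalence, this is the regular $U(\mathfrak g)$-module. Hence $E\cong U(\mathfrak g)$, acting by right multiplication, and $(U\otimes_DP)\otimes_EN\cong P\otimes N$. For $M=P\otimes N$, the action of $E$ on
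$$\mathrm{Hom}_D(P,M)=\mathrm{Hom}_U(U\otimes_DP,M)=\mathrm{Hom}_{U(\mathfrak g)}(U(\mathfrak g),N)=N$$
is the given action of $U(\mathfrak g)$.

Finally, by (1) and surjectivity, $\theta_P$ maps the ideal defining $U_\chi$ onto $R\otimes\ker(U(\mathfrak g)\to U_\chi(\mathfrak g))$. So (5) gives $U_\chi\otimes_DP\cong P\otimes U_\chi(\mathfrak g)$. Tensoring with $N$ over $U_\chi(\mathfrak g)$ proves the last assertion. ∎

## 5. Remarks and by-products

Nothing in this section is needed for the proofs above.

**Agreement with Westaway's maps.** By (5), our isomorphism $U(\mathfrak g)\to E$ sends $\bar\delta$ to the endomorphism
$$1\otimes v\mapsto\langle\delta\rangle\otimes v-1\otimes\delta v.$$
On generators, the isomorphism of [W2, Remark 1] is given by $1\otimes v\mapsto\sum\langle\delta_{(1)}\rangle\otimes S(\delta_{(2)})v$. The two agree by the antipode axiom in $A$, since $\Delta\delta-\delta\otimes1\in D\otimes A$. So our bijection is the same as Westaway's.

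**PBW basis and centrality.** Apply the leading-term argument of Theorem 2 with $A$ in place of $R$. It shows that $\theta(\sum_b y^bd_b)=0$ forces every $d_b=0$. Thus
$$U=\bigoplus_b y^bD,\qquad\text{and}\qquad\theta:U\to A\otimes U(\mathfrak g)\ \text{ is injective}.$$
The image of $\langle\delta\rangle^p-\langle\delta^p\rangle$ is the central element $1\otimes(\bar\delta^{\,p}-\bar\delta^{[p]})$. So $\langle\delta\rangle^p-\langle\delta^p\rangle$ is central in $U$. Compare [W2, Corollaries 3.4 and 3.5].

**The algebra modulo a nilpotent ideal.** Let $J$ be the Jacobson radical of $D$. The proof of Theorem 2 also works with $R=\prod_P\mathrm{End}_k(P)=D/J$. It shows that $UJ$ is a two-sided ideal and that
$$U/UJ\cong\prod_P\mathrm{Mat}_{\dim P}\big(U(\mathfrak g)\big).$$
By (1), also
$$U_\chi/U_\chi J\cong\prod_P\mathrm{Mat}_{\dim P}\big(U_\chi(\mathfrak g)\big).$$
Since $JU\subset UJ$, we have $(UJ)^m\subset UJ^m$, so $UJ$ is nilpotent. Thus, modulo a nilpotent ideal, Steinberg decomposition is an isomorphism of algebras.
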